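\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Fbar{\overline F}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\tO{\widetilde O}
\newcommand\tZ{\widetilde Z}
\newcommand\cP{\mathcal P}
\newcommand\dist[1]{\langle #1\rangle}

\title[Exact QuickSort right-tail asymptotics]
{QuickSort: Exact right-tail asymptotics for the limiting distribution,\\
and sharp large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the formulas conjectured by Knessl and Szpankowski (1999) for the right
tails of the limiting {\tt QuickSort} distribution function~$F$ and its density,
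and we extend them to complete asymptotic expansions for $1-F$ and each of its
derivatives. Fill and Hung (2019) had obtained upper and lower bounds on
$\log[1-F(x)]$ within $O(\log x)$ and $O(x)$, respectively, of the conjecture.

We also find, to within a factor $1+o(1)$, the probability that the number of
comparisons for $n$ keys exceeds its mean by more than $nx$, whenever
$x\to\infty$ and $x=o(n/\log n)$. In this range the probability is asymptotic to
$1-F(x)$ if and only if $x=o(\sqrt{n/\log n})$.
\end{abstract}

\maketitle

\noindent{\small{\bf Keywords:} {\tt QuickSort}, asymptotic expansions, tails of
distributions, large deviations, moment generating functions, saddle-point method}

\section{Introduction}

Suppose that {\tt QuickSort} uses $X_n$ comparisons to sort $n$ distinct keys.
Then $X_0=0$, and conditioning on the rank $U_n$ of the first pivot gives
\[
X_n\overset{\mathcal L}{=}X_{U_n-1}+X^*_{n-U_n}+n-1,\qquad n\ge1.
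\]
Here $U_n$ is uniform on $\{1,\dots,n\}$, each $X_j^*$ is a copy of $X_j$, and
$U_n$, $(X_j)$, $(X_j^*)$ are independent. The mean is $\mu_n=2(n+1)H_n-4n$, with
$H_n:=\sum_{j\le n}1/j$. R\'egnier~\cite{Reg} and R\"osler~\cite{Ros} showed that
\[
Z_n:=(X_n-\mu_n)/n
\]
converges in law. The limit $Z$ has mean $0$, variance $7-2\pi^2/3$, and an entire
moment generating function (mgf) $\psi(z):=\E e^{zZ}$. It satisfies
\begin{equation}\label{fix}
Z\overset{\mathcal L}{=}UZ+(1-U)Z^*+g(U),
\end{equation}
where $g(u):=2u\ln u+2(1-u)\ln(1-u)+1$, the variable $U$ is uniform on $(0,1)$,
$Z^*$ is a copy of $Z$, and $U,Z,Z^*$ are independent. By work of Fill and
Janson~\cite{FJ}, the distribution function $F$ of $Z$ has a positive $C^\infty$
density~$f$.

Our subject is the behavior of $\Fbar:=1-F$ and its derivatives at $+\infty$. To
describe it, put
\[
\lambda(t):=\frac{2e^t}{t},\qquad J(t):=\int_1^t\lambda(s)\,ds,\qquad
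\alpha:=2\ln2+2\gamma-1,
\]
with $\gamma$ Euler's constant, and for $x\ge2e$ define $w\equiv w(x)\ge1$ by
$\lambda(w)=x$. Logarithmic tail estimates were given by Janson~\cite{Jan} for
$\Fbar$ (see also Alsmeyer and Dyszewski~\cite{AD}) and by Fill and
Hung~\cite{FH1} for its derivatives. The sharpest earlier bounds that we know of
are the following, in which $\|\phi\|_x:=\sup_{y\ge x}|\phi(y)|$.

\begin{theorem}[Fill and Hung \cite{FH2}, Thms.~1.2--1.3]\label{T:old}
Fix an integer $k\ge0$ and let $x\to\infty$.

{\rm(a)} Both $f(x)$ and $\|\Fbar^{(k)}\|_x$ are at least
$\exp[-x\ln x-x\ln\ln x+O(x)]$.

{\rm(b)} In the other direction,
\begin{align*}
\Fbar(x)&\le\exp[-xw+J(w)-w^2+O(\log x)],\\
\|\Fbar^{(k)}\|_x&\le\exp[-xw+J(w)+O(\sqrt{x\log x})].
\end{align*}
\end{theorem}

Much more precise formulas were predicted by Knessl and Szpankowski~\cite{KS} on
the basis of non-rigorous calculations; see \cite[Remark~1.4]{FH2} for their
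statement in the present notation. Part~(a) of our main theorem confirms these
formulas. Part~(b) carries them to all orders and to all derivatives.

\begin{theorem}\label{T:main}
There is a real constant $C$ with the following properties.

{\rm(a)} As $x\to\infty$,
\begin{align*}
\Fbar(x)&\sim\frac1{2\sqrt\pi}
\exp\left[-xw+J(w)-w^2-(\alpha+\tfrac12)w-\tfrac32\ln w+C\right],\\
f(x)&\sim\frac1{\sqrt{2\pi x}}\exp\left[-xw+J(w)-w^2-\alpha w-\ln w+C\right].
\end{align*}

{\rm(b)} There are rational functions $R_{k,j}$ such that, for all fixed integers
$k\ge0$ and $r\ge1$, as $x\to\infty$,
\begin{multline}\label{main}
(-1)^k\,\Fbar^{(k)}(x)
=\frac{w^{k-2}\exp[-xw+J(w)-w^2-\alpha w+C]}{\sqrt{2\pi x(1-w^{-1})}}\\
\times\Bigg[1+\sum_{j=1}^{r-1}\frac{R_{k,j}(w)}{x^j}
+O\Big(\frac{w^{2r}}{x^r}\Big)\Bigg].
\end{multline}
Moreover, $R_{k,j}(w)=O(w^{2j})$ and $R_{k,1}(w)=-2w^2+O(w)$.
\end{theorem}

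\begin{remark}
(a) Since $w=\ln x+\ln\ln x-\ln2+o(1)$ and $J(w)\sim x$, the logarithm
of~\eqref{main} is $-x\ln x-x\ln\ln x+(1+\ln2)x+o(x)$. The lower bounds of
Theorem~\ref{T:old} reach only the first two of these terms. By contrast, the
first line of~\eqref{main} has relative error of exact order $x^{-1}(\log x)^2$.

(b) The estimates are pointwise and include the sign. In particular each
derivative of $f$ has constant sign near $+\infty$, which answers for the far
right tail a question in \cite[Remark~1.1(b)]{FJ}. Consequently
$\|\Fbar^{(k)}\|_x=|\Fbar^{(k)}(x)|$ for large~$x$, and Theorem~\ref{T:main}
contains Theorem~\ref{T:old}.
\end{remark}

Section~\ref{S:proof} is devoted to the proof of Theorem~\ref{T:main}.
Section~\ref{S:LD} gives exact asymptotics for $\PP(Z_n>x)$ when $x=o(n/\log n)$.
Two questions are left unanswered.

\smallskip
{\bf Open Problem.} Does the constant $C$, which we obtain as a limit in
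Proposition~\ref{P:mgf}, have a closed form? What are the exact asymptotics of
$\PP(Z_n>x)$ when $x$ is of order $n/\log n$ or larger?

\section{Proof of the main Theorem~\ref{T:main}}\label{S:proof}

We shall invert the mgf along the line $\operatorname{Re}z=w$.
Section~\ref{S:split} gives rough estimates for the first split under exponential
tilting. In Section~\ref{S:mgf} we insert these into a differentiated form of the
equation
\begin{equation}\label{psieq}
\psi(z)=\int_0^1\psi(uz)\,\psi((1-u)z)\,e^{zg(u)}\,du,
\end{equation}
a consequence of~\eqref{fix}, and obtain an expansion of $\psi$ near the real
axis. Section~\ref{S:off} bounds $\psi$ away from that axis, and
Section~\ref{S:saddle} performs the inversion. The only earlier estimate of
$\psi$ that we need is \cite[Lemma~6.1]{Jan}, in the form
\begin{equation}\label{crude}
\ln\psi(t)=O(e^t),\qquad t\ge0.
\end{equation}
The letters $c$ and $K$ denote positive absolute constants, which may change from
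one occurrence to the next.

\subsection{The first split under exponential tilting}\label{S:split}

We work here with finitely many keys, so that the results can also serve in
Section~\ref{S:LD}. For $N\ge1$ let $T_N:=X_{N-1}+2(N-1)$. This is the external
path length of a random binary search tree with $N$ leaves, and
$\E T_N=2N(H_N-1)$. The functions $P_N(z):=\E e^{zT_N}$ satisfy $P_1=1$ and, for
$N\ge2$,
\begin{equation}\label{rec}
P_N(z)=\ell_N(z)\sum_{a=1}^{N-1}P_a(z)P_{N-a}(z),\qquad
\ell_N(z):=\frac{e^{Nz}}{N-1}.
\end{equation}
An omitted argument of $P_N$ or $\ell_N$ is always a real number $h>0$. Put
\[
M_N:=\E e^{h(T_N-\E T_N)},\qquad r_N(a):=P_aP_{N-a}/P_N.
\]
By~\eqref{rec}, the numbers $\ell_Nr_N(a)$, $1\le a\le N-1$, form a symmetric
probability distribution.

R\'egnier~\cite{Reg} realized $(T_N-\E T_N)/N$ as a martingale converging to $Z$
in~$L^1$. The mgf of a centered variable is nondecreasing on $[0,\infty)$, so
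Jensen's inequality gives (compare \cite[Theorem~7.1]{FJ2})
\begin{equation}\label{mono}
1\le M_N\le M_{N+1},\qquad M_N\le\psi(hN).
\end{equation}
The last bound supplies uniform integrability, and hence
\begin{equation}\label{limit}
\E e^{z(T_N-\E T_N)}\to\psi(z_0)\quad
\text{if $N\to\infty$ and $Nz\to z_0$, $\operatorname{Re}z_0>0$.}
\end{equation}

Our estimates will be uniform over pairs $(h,N)$ such that
\begin{equation}\label{range}
t:=hN\text{ is sufficiently large}\quad\text{and}\quad
D:=\frac1{h\lambda(t)}=\frac N{2e^t}\ge1.
\end{equation}
In this setting $\lambda$ means $\lambda(t)$. Note that $h\le1/\lambda$ and
$1/D\le2\ell_N\le2/D$. We shall often apply an estimate with $N$ replaced by some
$N'$ with $t-2\le hN'\le t$. The corresponding $D'$ then lies in $[D,e^2D]$.

The first lemma says that the smaller part of the split has size of order~$D$.

\begin{lemma}\label{L:split}
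Under~\eqref{range} we have

{\rm(a)} $r_N(a)\le K\exp[-c\min(a/D,\lambda)]$ for $1\le a\le N/2$;

{\rm(b)} $\ell_N\sum_{v\le a\le N-v}r_N(a)\le Ke^{-cv/D}$ for $0<v\le1/h$;

{\rm(c)} $r_N(a)\ge c$ for $1\le a\le3D$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{rM}
\begin{split}
r_N(a)&=e^{-\Delta}M_aM_{N-a}/M_N,\\
\Delta&:=2h[a(H_N-H_a)+(N-a)(H_N-H_{N-a})].
\end{split}
\end{equation}
With $s:=ha$ we have $0\le\Delta\le2s\ln(t/s)+2s$. If $a=O(D)$, then
$s=O(1/\lambda)$, and so $e^{-\Delta}M_a=1+o(1)$ as $t\to\infty$. For
$b:=\lceil4D\rceil$, it follows from~\eqref{mono} that
\[
1\ge2\ell_N\sum_{a=1}^br_N(a)\ge(4-o(1))\,M_{N-b}/M_N.
\]
Thus $M_{N-b}\le M_N/2$. Repeat this step for as long as the index is at least
$N-1/h$. Each step has length at most $5e^2D$, so by monotonicity
\[
M_{N-a}/M_N\le K\exp[-c\min(a,1/h)/D]=K\exp[-c\min(a/D,\lambda)].
\]
If $a\le1/h$, then $M_a\le\psi(1)$. If $1/h<a\le N/2$, then
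$M_a\le\psi(t/2)=e^{o(\lambda)}$ by~\eqref{crude}. This proves~(a). Summing~(a)
gives~(b), because the terms with $1/h<a\le N/2$ contribute
$O(t\lambda e^{-c\lambda})$.

By (a) and (b) there are absolute constants $b_1,b_2>0$ such that, under the law
$\ell_Nr_N(\cdot)$, the smaller part lies in $(b_1D,b_2D]$ with probability at
least~$1/2$. Some $a$ in this interval therefore has $r_N(a)\ge1/(4b_2)$. By
\eqref{rM} and~\eqref{mono} we get $M_{N-\lceil b_1D\rceil}\ge cM_N$. A bounded
number of applications of this inequality gives $M_{N-a}\ge cM_N$ for $a\le3D$,
and (c) follows from~\eqref{rM}.
\end{proof}

\subsection{An expansion of the mgf of $Z$}\label{S:mgf}

We extend $\lambda$, $J$, and $\ln$ analytically to the right half-plane.

\begin{proposition}\label{P:mgf}
There are a real constant $C$ and real polynomials $p_j$ of degree at most $j$
such that, for each $r\ge1$,
\[
\psi(z)=\exp\Bigg[J(z)-z^2-\alpha z-\ln z+C+\sum_{j=1}^{r-1}p_j(z)e^{-jz}
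+O(t^re^{-rt})\Bigg]
\]
as $t\to\infty$, uniformly for $z=t+i\theta$ with $|\theta|\le1$.
\end{proposition}

\begin{remark}
For real $z$, the terms through $C$ were predicted in~\cite{KS}. Fill and Hung
obtained $\ln\psi(t)=J(t)-t^2+O(t)$ by comparing $\psi$ with approximate solutions
of~\eqref{psieq}. They noted that this method cannot identify the linear term, and
that the prediction would follow from certain unproved bounds on derivatives
\cite[Proposition~2.1, Remarks~2.5--2.6]{FH2}. We take from these papers the
rescaling of~\eqref{psieq} to $u$ of order~$e^{-t}$. The new ingredient is the
identity~\eqref{Leq}, which turns any estimate of $\psi'/\psi$ into a better one.
\end{remark}

Let $G(z):=z^{2z}\psi(z)$, with $G(0):=1$. The substitution $s=uz$
turns~\eqref{psieq} into
\begin{equation}\label{Geq}
ze^{-z}G(z)=2\int_0^{z/2}G(s)G(z-s)\,ds,
\end{equation}
where the integral is along the line segment. Near $0$ we have
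$G'(s)=O(1+|\ln|s||)$. We may therefore differentiate and then integrate by parts,
obtaining
\[
\big(ze^{-z}G(z)\big)'=2G(z)+2\int_0^{z/2}G'(s)G(z-s)\,ds-G(z/2)^2.
\]
Write $L:=G'/G$ and, in this subsection, $\lambda:=\lambda(z)$. Wherever
$G(z)\ne0$, division by $ze^{-z}G(z)=2G(z)/\lambda$ gives
\begin{equation}\label{Leq}
L(z)=\lambda+1-\frac1z+\lambda\int_0^{z/2}G'(s)\frac{G(z-s)}{G(z)}\,ds
-\frac{\lambda\,G(z/2)^2}{2G(z)}.
\end{equation}

\begin{lemma}\label{L:strip}
If $z=t+i\theta$ with $|\theta|\le1$ and $t$ sufficiently large, then $G(z)\ne0$,
\begin{equation}\label{ratio}
|G(z-s)/G(z)|\le K\exp[-c|\lambda|\min(|s|,1)]\quad\text{for }s\in[0,z/2],
\end{equation}
and $L(z)=\lambda+O(t)$.
\end{lemma}

\begin{proof}
We first show that, at any one point $z$, the bound~\eqref{ratio} implies
$L(z)=\lambda+O(t)$, with an implied constant depending only on $c$ and~$K$. For
$s\in[0,z/2]$ with $|s|\ge1$, \eqref{crude} and Cauchy's estimate give
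$|G(s)|+|G'(s)|\le\exp[O(e^{t/2})]$. So these $s$, and also the last term
of~\eqref{Leq}, contribute $O(e^{-c|\lambda|/2})$. The remaining $s$ contribute at
most a constant times
\[
|\lambda|\int_0^1(1+|\ln v|)\,e^{-c|\lambda|v}\,dv=O(\ln|\lambda|)=O(t).
\]

Next let $z=t$ be real. Take $h=t/N$ and $a=\lfloor s/h\rfloor$, and let
$N\to\infty$. By \eqref{limit} and~\eqref{rM}, $r_N(a)\to G(s)G(t-s)/G(t)$. Since
$G(s)\ge e^{-2/e}$, Lemma~\ref{L:split}(a) gives~\eqref{ratio}. The lemma thus
holds on the real axis.

Call $z$ \emph{good} if $G(z)\ne0$ and $|L(z)/\lambda(z)-1|<1/4$. Suppose that
$|\theta|\le1$ and that every point of $[z/2,z)$ is good. For $t/2\le v<t$ we have
$(z/t)\lambda(vz/t)=\lambda(v)e^{i\theta v/t}$, and so
\[
\frac d{dv}\ln|G(vz/t)|\ge(\cos1-\tfrac14)\lambda(v)\ge\tfrac14\lambda(v).
\]
Hence $G(z)\ne0$, and \eqref{ratio} holds with $K=1$ and $c=1/(4e)$. By the first
paragraph, $z$ is itself good if $t$ is at least an absolute constant~$t_1$.

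Enlarge $t_1$ so that the real interval $[t_1/2,t_1]$ is good. Goodness is an open
condition. So, if $t$ is large and $|\theta|\le1$, the points of $[0,z]$ with real
part in $[t_1/2,t_1]$ are good. By the preceding paragraph there is no first point
of $[0,z]$ beyond these that fails to be good. Thus all of $[z/2,z]$ is good, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:mgf}]
Let $\cP_j$ be the space of functions $p(z)e^{-jz}$ with $p$ a real polynomial of
degree at most~$j$. Equivalently, its elements are $\lambda^{-j}$ times real
polynomials in $1/z$ of degree at most~$j$. Each $\cP_j$ is closed under
differentiation, and $\cP_j\cP_m\subseteq\cP_{j+m}$. We write $\tO$ for a bound
that holds up to a power of~$t$, and we set $\ln\lambda:=z+\ln2-\ln z$. We claim
that for every $r\ge0$ there are $q_j\in\cP_j$ with
\begin{equation}\label{Lexp}
L(z)=\lambda-2\ln\lambda+3-2\gamma-\frac1z+\sum_{1\le j<r}q_j(z)+\tO(e^{-rt}).
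\end{equation}
Such $q_j$ are necessarily independent of~$r$. The case $r=0$ is
Lemma~\ref{L:strip}. Assume the claim for some~$r$.

By~\eqref{Geq}, $\lambda\int_0^{z/2}G(s)G(z-s)/G(z)\,ds=1$. Add $2\ln\lambda$
times this identity to~\eqref{Leq} and substitute $y=\lambda s$, so that $y$ runs
along the ray $\arg y=\theta$. By~\eqref{ratio} and the bounds on $G$ and $G'$ just
used, the range $|y|>t^2$ and the last term of~\eqref{Leq} contribute
$O(e^{-ct^2})$. Therefore
\begin{multline}\label{boot}
L(z)=\lambda-2\ln\lambda+1-\frac1z\\
+\int_0^{t^2e^{i\theta}}\Big[2\ln y+2+\frac{\psi'}{\psi}\Big(\frac y\lambda\Big)\Big]
e^{-y+Q}\,dy+O(e^{-ct^2}),
\end{multline}
where
\[
Q:=\frac{2y\ln y}\lambda+\ln\psi\Big(\frac y\lambda\Big)
-\int_0^{y/\lambda}\big[L(z-v)-\lambda(z)+2\ln\lambda(z)\big]\,dv.
\]

Insert~\eqref{Lexp} for $L(z-v)$. The path has length $\tO(e^{-t})$, so the error
term contributes only $\tO(e^{-(r+1)t})$ to~$Q$. Expand the explicit terms in
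Taylor series about~$z$, and $\ln\psi$ about~$0$. For $m\ge1$ we have
$\lambda^{(m)}/\lambda^{m+1}\in\cP_m$ and
$(\ln\lambda)^{(m)}/\lambda^{m+1}\in\cP_{m+1}$. For $m\ge0$ we have
$(1/z)^{(m)}/\lambda^{m+1}\in\cP_{m+1}$ and
$q_j^{(m)}/\lambda^{m+1}\in\cP_{j+m+1}$. Hence
\[
Q=\sum_{j=1}^rQ_j+\tO(e^{-(r+1)t})\quad\text{uniformly for }|y|\le t^2,
\]
where $Q_j$ is a polynomial in $y$ and $y\ln y$ with coefficients in~$\cP_j$.

Now expand $e^Q$ and $(\psi'/\psi)(y/\lambda)$ in~\eqref{boot}. Each resulting
integral of $e^{-y}y^m(\ln y)^{m'}$ equals the corresponding real integral over
$(0,\infty)$ up to $O(e^{-ct^2})$, because $|\theta|\le1<\pi/2$. Since
$\psi'(0)=0$, the leading term is $\int_0^\infty(2\ln y+2)e^{-y}\,dy=2-2\gamma$.
This gives~\eqref{Lexp} with $r+1$ in place of~$r$, and proves the claim.

Since $\psi'/\psi=L-2\ln z-2$, we conclude that
\[
\frac{\psi'(z)}{\psi(z)}=\lambda(z)-2z-\alpha-\frac1z+\sum_{j=1}^rq_j(z)
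+\tO(e^{-(r+1)t}).
\]
Each $q_j$ has an antiderivative $p_j(z)e^{-jz}$ in~$\cP_j$, and the error term is
integrable at $+\infty$. Integrating along the real axis to~$t$, and then
vertically to~$z$, completes the proof.
\end{proof}

\subsection{Bounds on the mgf off the real axis}\label{S:off}

\begin{proposition}\label{P:off}
Under~\eqref{range}, for $|\theta|\le\pi N$ we have
\[
|P_N(h+i\theta/N)|\le P_N(h)\exp[-c\lambda(t)\min(\theta^2,t^{-2})].
\]
Consequently, for all sufficiently large $t$ and all real $\theta$,
\[
|\psi(t+i\theta)|\le\psi(t)\exp[-c\lambda(t)\min(\theta^2,t^{-2})].
\]
\end{proposition}

The idea is that three given subtrees can be joined in three ways, according to
which of them is attached directly to the root. When two of them have size of
order~$D$, the three arrangements have comparable tilted weights but different
path lengths. This produces cancellation at each of about $\lambda$ successive
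splits.

\begin{proof}
The second assertion follows from the first by~\eqref{limit}. For the first, put
$\beta:=\theta/N$, $z:=h+i\beta$, and $\rho_j:=|P_j(z)|/P_j\le1$. Let $\dist y$ be
the distance from $y$ to $2\pi\mathbb Z$. Since $\dist y^2\ge2-2\cos y$, for every
real $y$ and every set $B$ of $m\ge2$ consecutive integers we have
\begin{equation}\label{avg}
\frac1m\sum_{b\in B}\dist{y+\beta b}^2
\ge2-2\left|\frac{\sin(m\beta/2)}{m\sin(\beta/2)}\right|\ge c\min(1,m^2\beta^2).
\end{equation}
Let $I$ be the set of integers in $(N-1/h,N]$, and define
\[
\delta_j:=\dist{\beta j}^2+\min(1,\beta^2D^2),\qquad
W_j:=\exp\Big[-\frac\epsilon D\sum_{\nu\in I,\ \nu\le j}\delta_\nu\Big].
\]
We show by induction that $\rho_j\le W_j$ for all $j\le N$, if $\epsilon>0$ is a
small enough absolute constant. This is trivial for $j\notin I$, so let $j\in I$.

\emph{Step 1: Symmetrization.} Apply~\eqref{rec} to $P_j$, and then to each second
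factor $P_{j-a}$ with $j-a\ge2$. Symmetrizing the resulting sum over triples of
positive integers gives
\begin{equation}\label{triple}
P_j(z)=\ell_j(z)\Big[P_{j-1}(z)
+\sum_{a+b+m=j}P_a(z)P_b(z)P_m(z)\,\bar\ell_{abm}(z)\Big],
\end{equation}
where $\bar\ell_{abm}:=\frac13(\ell_{b+m}+\ell_{a+m}+\ell_{a+b})$. At $z=h$ the
terms, divided by $P_j$, define a probability distribution on the triples together
with one extra point. On triples put
\[
V:=j-\max(a,b,m),\qquad\kappa:=|\bar\ell_{abm}(z)|/\bar\ell_{abm}(h)\le1,
\]
and at the extra point put $V=\kappa=1$. Then \eqref{triple} yields
\begin{equation}\label{rho}
\rho_j\le\E[\kappa\,\rho_{j-V}].
\end{equation}

\emph{Step 2: The tail of $V$.} Because $V$ is symmetric in $(a,b,m)$, its law is
unchanged if we instead choose $a$ with probability $\ell_jr_j(a)$ and then,
unless $a=j-1$, choose $b$ with probability $\ell_{j-a}r_{j-a}(b)$. Now $V\le j-a$
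and $V\le a+\min(b,m)$. So $V\ge v$ forces either $v/2\le a\le j-v/2$, or else
$a<v/2$ and $\min(b,m)\ge v/2$. For $v\le1/h$, Lemma~\ref{L:split}(b) at $j$ and at
$j-a$ therefore gives $\PP(V\ge v)\le Ke^{-cv/D}$. Hence
\begin{equation}\label{xi}
\E e^{c\xi}\le K,\qquad\text{where }\xi:=\min(V,1/h)/D.
\end{equation}

\emph{Step 3: Cancellation.} Let $a,b\in[D,3D]$ and $m=j-a-b$. The numbers
$\ell_{b+m}(z)$ and $\ell_{a+b}(z)$ have moduli at least $c/D$, and their arguments
differ by $\beta(j-2a-b)$. For $p,q>0$ we have
$p+q-|p+qe^{iy}|\ge\frac{pq}{p+q}(1-\cos y)$, and so
\[
\bar\ell_{abm}(h)-|\bar\ell_{abm}(z)|\ge cD^{-1}\dist{\beta(j-2a-b)}^2.
\]
Also $\ell_jP_aP_bP_m/P_j=\ell_jr_j(a)r_{j-a}(b)\ge c/D$ by
Lemma~\ref{L:split}(c). The interval $[D,3D]$ contains at least $\max(2,D)$
integers. Thus $\E(1-\kappa)\ge cA$, where $A$ is the average of
$\dist{\beta(j-2a-b)}^2$ over these pairs $(a,b)$. By~\eqref{avg} we have
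$A\ge c\min(1,\beta^2D^2)$, and the triangle inequality gives
$\dist{\beta j}^2\le2A+K\min(1,\beta^2D^2)$. It follows that
\begin{equation}\label{gain}
\E\kappa\le1-c\delta_j.
\end{equation}

\emph{Step 4: Completion of the induction.} The sum defining
$Y:=\ln(W_{j-V}/W_j)\ge0$ has at most $2D\xi$ terms. Each of its indices $\nu$
satisfies $0\le j-\nu\le D\xi$, so $\delta_\nu\le K(1+\xi)^2\delta_j$; also
$\delta_\nu\le K$. Hence $Y\le K\epsilon(1+\xi)^3\delta_j$ and $Y\le K\epsilon\xi$.
For small~$\epsilon$, the induction hypothesis and \eqref{rho}--\eqref{gain} give
\[
\rho_j/W_j\le\E[\kappa e^Y]\le\E\kappa+\E[Ye^Y]
\le1-c\delta_j+K\epsilon\delta_j\le1,
\]
as required.

Finally, $|I|=\lceil1/h\rceil$, so $-\ln W_N$ is at least $\epsilon\lambda$ times
the average of $\dist{\beta\nu}^2$ over $\nu\in I$. If $|\theta|\le1$, every term
of this average is at least $\theta^2/4$. If $|\theta|>1$, then $|I||\beta|\ge1/t$,
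and the average is at least $ct^{-2}$ by~\eqref{avg}.
\end{proof}

We also need decay as $|\theta|\to\infty$. The next lemma adapts the argument that
Fill and Janson \cite[Section~2]{FJ} gave for $t=0$.

\begin{lemma}\label{L:decay}
For each $p>0$ there is a constant $K_p$ such that
\[
|\psi(t+i\theta)|\le K_pe^{K_pt}\psi(t)(1+|\theta|)^{-p}
\quad\text{for all $t\ge0$ and real $\theta$.}
\]
\end{lemma}

\begin{proof}
Condition on $Z$ and $Z^*$ in~\eqref{fix}, and let $\phi(u):=uZ+(1-u)Z^*+g(u)$.
Since $\phi''\ge8$, van der Corput's lemma bounds the integral of
$e^{i\theta\phi}$ over any subinterval of $(0,1)$ by $K|\theta|^{-1/2}$. The
positive convex function $e^{t\phi}$ has supremum and total variation at most
$e^t(e^{tZ}+e^{tZ^*})$. Integrating by parts and taking expectations, we get
$|\psi(t+i\theta)|\le K|\theta|^{-1/2}e^t\psi(t)$. Together with
$|\psi(t+i\theta)|\le\psi(t)$, this settles the case $p=1/2$.

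Suppose that the bound holds for some $p\ge1/2$. We have $g\le1$, and
$\psi(ut)\psi((1-u)t)\le\psi(t)$ by Jensen's inequality. So \eqref{psieq} gives
\[
\frac{|\psi(t+i\theta)|}{\psi(t)}\le2K_p^2e^{(K_p+1)t}(1+\tfrac12|\theta|)^{-p}
\int_0^{1/2}(1+u|\theta|)^{-1/2}\,du,
\]
which is a bound of the required form for $p+\frac12$.
\end{proof}

\subsection{Proof of the expansions of $\Fbar$ and its derivatives}\label{S:saddle}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $x=2e^w/w$, part~(a) follows from part~(b) with $k=0,1$. For $t>0$ and
$z=t+i\theta$ we have $\int e^{zx}\Fbar(x)\,dx=\psi(z)/z$. Lemma~\ref{L:decay}
justifies Fourier inversion and differentiation under the integral sign, so
\[
(-1)^k\,\Fbar^{(k)}(x)=\frac1{2\pi}\int_{-\infty}^\infty z^{k-1}e^{-xz}\psi(z)\,d\theta.
\]
We choose $t=w$ and put $\sigma^2:=J''(w)=x(1-w^{-1})$.

If $|\theta|>w/\sigma$ and $x$ is large, then $x\min(\theta^2,w^{-2})\ge w^2$. Take
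the geometric mean of the bounds in Proposition~\ref{P:off} and
Lemma~\ref{L:decay}, with $p=2k+4$. It shows that these $\theta$ contribute at most
$e^{-xw}\psi(w)e^{-cw^2+O(w)}$. The last factor is smaller than every power
of~$1/x$, so this contribution is negligible.

For the other $\theta$, write $\theta=y/\sigma$ with $|y|\le w$, apply
Proposition~\ref{P:mgf}, and expand each explicit term about~$w$. We have
$J'(w)=x$, each $J^{(m)}(w)/\sigma^2$ with $m\ge3$ is a rational function of $w$
that is $O(1)$, and $e^{-w}=2(w-1)w^{-2}\sigma^{-2}$. The integrand is therefore
\[
w^{k-2}e^{-xw+J(w)-w^2-\alpha w+C}\,e^{-y^2/2}
\exp\Big[\sum_{m=1}^{2r}B_m\sigma^{-m}+\tO(\sigma^{-2r-1})\Big].
\]
Here $B_m$ is a polynomial in $iy$ with the parity of~$m$, whose coefficients are
real rational functions of $w$ that are $O(w)$. The coefficients of $B_1+2w\,iy$
are $O(1)$.

Expand the last exponential in powers of $1/\sigma$. The coefficient of
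$\sigma^{-m}$ is a polynomial in $iy$ with the parity of $m$ and with coefficients
$O(w^m)$. Integrate it against $e^{-y^2/2}$; extending the range to all real $y$
costs $O(e^{-cw^2})$. The terms with odd $m$ vanish. Since
$\sigma^{-2j}=x^{-j}(1-w^{-1})^{-j}$, the terms with $m=2j$ give~\eqref{main} with
$R_{k,j}(w)=O(w^{2j})$. For $m=2$ the polynomial is $B_2+\frac12B_1^2$, whose mean
under the standard normal law is $-2w^2+O(w)$.
\end{proof}

\section{Large deviations for {\tt QuickSort}}\label{S:LD}

We turn to $\PP(Z_n>x)$, where $x\equiv x_n$ may grow with~$n$. The following
two-sided estimates are known; part~(a) is quoted in the form given in
\cite[Section~3]{FH2}.

\begin{theorem}[\cite{MH}; \cite{FH2}, Thm.~3.3]\label{T:oldLD}
Let $n\to\infty$.

{\rm(a)} If $\mu_n/(n\ln n)<x\le\mu_n/n$, then
\[
\PP(Z_n>x)=\exp\{-x[\ln x+O(\log\log\log n)]\}.
\]

{\rm(b)} If $2\le x\le\frac12\frac{\ln n}{\ln\ln n}\big(1-\frac{\omega_n}{\ln\ln n}\big)$
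with $\omega_n\to\infty$, then $\PP(Z_n>x)\sim\Fbar(x)$.
\end{theorem}

Both parts require $x=O(\log n)$. For larger $x$, a Chernoff upper bound is given
in \cite[Remark~3.6]{FH2}. We obtain exact asymptotics for $x$ up to nearly linear
size, with $J$ replaced by
\[
J_n(v):=\frac nv\int_1^v\ln\Big(1+\frac vn\lambda(s)\Big)\,ds.
\]

\begin{theorem}\label{T:LD}
Suppose that $x\to\infty$ and $x=o(n/\log n)$ as $n\to\infty$.

{\rm(a)} For large $n$, the equation $J_n'(v)=x$ has a unique solution $v$ in
$[w-\frac12,w+\frac12]$, and
\[
\PP(Z_n>x)\sim\frac1{v^2\sqrt{2\pi x}}\exp[-xv+J_n(v)-v^2-\alpha v+C].
\]

{\rm(b)} We have
\[
\PP(Z_n>x)=\Fbar(x)\exp\Big[-(1+o(1))\frac{x^2\ln x}{4n}+o(1)\Big].
\]
In particular, $\PP(Z_n>x)\sim\Fbar(x)$ if and only if $x=o(\sqrt{n/\log n})$.

{\rm(c)} If also $x\ge(\ln n)^2$ and $\mu_n+nx$ is an integer, then
\[
\PP(X_n=\mu_n+nx)\sim\frac wn\,\PP(Z_n>x).
\]
\end{theorem}

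Part~(c) is a tail counterpart of the local limit theorem of Bollob\'as, Fill, and
Riordan~\cite{BFR}. The proof of the theorem rests on Proposition~\ref{P:off} and
on the following estimate for $\psi_n(v):=\E e^{vZ_n}$.

\begin{proposition}\label{P:mgfn}
If $v\to\infty$ and $e^v=o(n)$, then
\[
\psi_n(v)=\exp[J_n(v)-v^2-\alpha v-\ln v+C+o(1)].
\]
\end{proposition}

\begin{proof}
We claim that under~\eqref{range}, with $\varepsilon:=h\lambda^{-1/2}+h^2\lambda$,
\begin{equation}\label{incr}
\ln\frac{M_{N+1}}{M_N}=\ln(1+h\lambda)-h\Big(2t+\alpha+\frac1t\Big)+O(\varepsilon).
\end{equation}

\emph{Step 1: A discrete form of~\eqref{Leq}.} Let
$A_N:=\sum_{a=1}^{N-1}P_aP_{N-a}=P_N/\ell_N$. Pairing equal terms shows, for either
parity of~$N$, that
\[
A_{N+1}-A_N=2P_N+2\sum_{1\le a<N/2}(P_{a+1}-P_a)P_{N-a}-P_{\lceil N/2\rceil}^2.
\]
Put $\pi_a:=2\ell_Nr_N(a)$ for $1\le a<N/2$. By Lemma~\ref{L:split}(a), these
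weights have total mass $1-O(e^{-c\lambda}/D)$. Dividing by $A_N$ gives
\begin{equation}\label{Aratio}
\frac{A_{N+1}}{A_N}=1+2\ell_N+\sum_a\pi_a\Big(\frac{P_{a+1}}{P_a}-1\Big)
-\frac{\ell_NP_{\lceil N/2\rceil}^2}{P_N}.
\end{equation}

Here $2\ell_N=h\lambda+O(\varepsilon)$ and $P_{a+1}/P_a=e^{2hH_a}M_{a+1}/M_a$.
Since $N\le h^{-2}$, we have $(hH_a)^2=O(h^{3/2})=O(\varepsilon)$ for $a\le N$. To
dispose of the factor $M_{a+1}/M_a$, use \eqref{mono} and Lemma~\ref{L:split}(a),
and telescope separately over $a\le t^2D$, over $t^2D<a\le1/h$, and over $a>1/h$:
\begin{align*}
0&\le\sum_a\pi_a\Big(\frac{M_{a+1}}{M_a}-1\Big)\le\sum_a\pi_a(M_{a+1}-M_a)\\
&\le Kh\lambda\big[\psi(2t^2/\lambda)-1+e^{-ct^2}\psi(2)
+e^{-c\lambda}\psi(\tfrac t2+1)\big]=O(ht^4/\lambda).
\end{align*}
The last term of~\eqref{Aratio} is likewise
$O(h\lambda e^{-c\lambda}\psi(\frac t2+1))$. Both bounds are $O(\varepsilon)$. With
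$S:=\sum_a\pi_aH_a$, we thus have $A_{N+1}/A_N=1+h\lambda+2hS+O(\varepsilon)$.

On the other hand,
\[
\frac{A_{N+1}}{A_N}=\frac N{N-1}\,e^{-h+2hH_N}\,\frac{M_{N+1}}{M_N},
\]
and $H_N=t+\ln2+\ln D+\gamma+O(h)$. Taking logarithms, we find
\begin{equation}\label{incr0}
\ln\frac{M_{N+1}}{M_N}=\ln(1+h\lambda)-h\Big(2t+\alpha+\frac1t\Big)
+2h\Big[\frac S{1+D^{-1}}-\ln D\Big]+O(\varepsilon).
\end{equation}

\emph{Step 2: Evaluation of $S$.} Lemma~\ref{L:split}(a) gives
$\sum_a\pi_a|H_a-\ln D|=O(1)$. So the square bracket in~\eqref{incr0} is $O(1)$,
and $\ln(M_{N+1}/M_N)=\ln(1+h\lambda)+O(ht)$. For $a\le t^2D$, apply this at the
indices $N-a,\dots,N-1$. Each of these increments is $\ln(1+D^{-1})+O(ht^2)$, and
so by~\eqref{rM}
\[
\pi_a=D^{-1}(1+D^{-1})^{-a}\,[1+O(t^4/\lambda)],\qquad a\le t^2D.
\]
The main term is a geometric distribution on $\{1,2,\dots\}$. Since
$\sum_aH_aq^a=-(1-q)^{-1}\ln(1-q)$, the mean of $H_a$ under it is
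$(1+D^{-1})\ln(1+D)$. Compare the sums of $H_a-\ln D$ against the two sets of
weights; in each, the range $a>t^2D$ contributes $O(e^{-ct^2})$. The result is
\[
S=(1+D^{-1})\ln(1+D)+O(t^4/\lambda).
\]
The square bracket in~\eqref{incr0} is therefore $O(h\lambda+t^4/\lambda)$, which
proves~\eqref{incr}.

\emph{Step 3: Summation.} Take $h=v/n$, so that $\psi_n(v)=M_{n+1}$ and
$h\lambda(v)\to0$. Fix a large $t_1$ and sum~\eqref{incr} over
$\lceil t_1/h\rceil\le N\le n$. The errors add up to
$O(\lambda(t_1)^{-1/2}+h\lambda(v))$. The main terms are monotone in~$t$, so
replacing their sums by integrals costs $O(h\lambda(v))$. Moreover
$M_{\lceil t_1/h\rceil}\to\psi(t_1)$ by~\eqref{limit}, and
$h^{-1}\int_1^{t_1}\ln(1+h\lambda(s))\,ds\to J(t_1)$. Hence
\begin{multline*}
\ln\psi_n(v)-[J_n(v)-v^2-\alpha v-\ln v]\\
=\ln\psi(t_1)-[J(t_1)-t_1^2-\alpha t_1-\ln t_1]+O(\lambda(t_1)^{-1/2})+o(1).
\end{multline*}
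Now let $t_1\to\infty$ and use Proposition~\ref{P:mgf}.
\end{proof}

The remaining argument is the classical combination of exponential tilting with a
local limit theorem, as in Bahadur and Ranga Rao~\cite{BR}.

\begin{proof}[Proof of Theorem~\ref{T:LD}]
Put $\eta:=xw/n=2e^w/n$, which tends to~$0$. For large $n$, the function $J_n$
extends analytically to the disc $|z-w|\le1$. Expanding the logarithm there gives
\begin{equation}\label{JnJ}
J_n(z)-J(z)=-\frac z{2n}\int_1^z\lambda(s)^2\,ds+O(\eta^2x)=O(\eta x).
\end{equation}
By Cauchy's estimate, the first three derivatives of $J_n-J$ are $O(\eta x)$ on
$[w-\frac12,w+\frac12]$. It follows that $v$ exists and is unique, that
$v=w+O(\eta)$ and $J_n''(v)\sim x$, and that $J_n'''=O(x)$ on this interval.

Let $\tZ$ have the law $e^{vy}\,\PP(Z_n\in dy)/\psi_n(v)$, and let $\varphi$ be the
characteristic function of $\tZ-x$. For fixed real~$u$, Proposition~\ref{P:mgfn}
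gives
\[
\E e^{u(\tZ-x)/\sqrt x}=e^{-u\sqrt x}\,\psi_n(v+u/\sqrt x)/\psi_n(v)\to e^{u^2/2}.
\]
So $(\tZ-x)/\sqrt x$ is asymptotically standard normal. Together with
Proposition~\ref{P:off} for $h=v/n$ and $N=n+1$, this yields
\begin{equation}\label{phi}
\varphi(y/\sqrt x)\to e^{-y^2/2},\qquad
|\varphi(\theta)|\le e^{-cx\min(\theta^2,w^{-2})}\quad(|\theta|\le\pi n).
\end{equation}

(a) Let $q$ be a continuous integrable function whose Fourier transform
$\hat q(u):=\int q(y)e^{-iuy}\,dy$ has compact support. By \eqref{phi} and dominated
convergence,
\begin{equation}\label{test}
\E\,q(v(\tZ-x))=\frac1{2\pi v}\int\hat q(\theta/v)\varphi(\theta)\,d\theta
=\frac{\int q+o(1)}{v\sqrt{2\pi x}};
\end{equation}
the range $1/w<|\theta|=O(v)$ contributes only $O(e^{-cx/w^2})$. The function
$q_0(y):=e^{-y}\mathbf 1(y>0)$ lies between two such functions whose integrals are
arbitrarily close to each other~\cite{GV}. Hence the final estimate
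in~\eqref{test} holds for $q_0$ too. Part~(a) now follows from
Proposition~\ref{P:mgfn} and the identity
\[
\PP(Z_n>x)=e^{-vx}\psi_n(v)\,\E\,q_0(v(\tZ-x)).
\]

(b) Since $J_n'(v)=x$ and $v-w=O(\eta)$, we have
$J_n(v)-xv=J_n(w)-xw+O(\eta^2x)$. Since $\int_1^w\lambda(s)^2\,ds\sim x^2/2$,
\eqref{JnJ} gives $J_n(w)-J(w)\sim-\eta x/4$. Also $v^2-w^2=O(\eta w)=o(\eta x)$.
Dividing the formula in~(a) by~\eqref{main} with $k=0$, we obtain
\[
\ln[\PP(Z_n>x)/\Fbar(x)]=-(1+o(1))\,\eta x/4+o(1).
\]
This is the assertion, because $\eta x\sim x^2(\ln x)/n$.

(c) The variable $n(\tZ-x)$ is now integer-valued, and $ne^{-cx/w^2}=o(x^{-1/2})$.
So \eqref{phi} gives
\[
\PP(\tZ=x)=\frac1{2\pi n}\int_{-\pi n}^{\pi n}\varphi(\theta)\,d\theta
\sim\frac1{n\sqrt{2\pi x}}.
\]
Multiply by $e^{-vx}\psi_n(v)$ and compare with~(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} G.~Alsmeyer and P.~Dyszewski.
Thin tails of fixed points of the nonhomogeneous smoothing transform.
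\emph{Stochastic Process. Appl.} 127 (2017). arXiv:1510.06451.

\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao.
On deviations of the sample mean.
\emph{Ann. Math. Statist.} 31 (1960), 1015--1027.

\bibitem{BFR} B.~Bollob\'as, J.~A. Fill, and O.~Riordan.
A local limit theorem for Quicksort key comparisons via multi-round smoothing.
arXiv:1701.04365.

\bibitem{FH1} J.~A. Fill and W.-C. Hung.
On the tails of the limiting QuickSort density.
\emph{Electron. Commun. Probab.} 24 (2019), no.~7.

\bibitem{FH2} J.~A. Fill and W.-C. Hung.
QuickSort: Improved right-tail asymptotics for the limiting distribution, and
large deviations. arXiv:1903.07775 (2019).

\bibitem{FJ} J.~A. Fill and S.~Janson.
Smoothness and decay properties of the limiting Quicksort density function.
In \emph{Mathematics and Computer Science}, Birkh\"auser, 2000.
arXiv:math/0005235.

\bibitem{FJ2} J.~A. Fill and S.~Janson.
Quicksort asymptotics.
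\emph{J. Algorithms} 44 (2002), 4--28.

\bibitem{GV} S.~W. Graham and J.~D. Vaaler.
A class of extremal functions for the Fourier transform.
\emph{Trans. Amer. Math. Soc.} 265 (1981), 283--302.

\bibitem{Jan} S.~Janson.
On the tails of the limiting Quicksort distribution.
\emph{Electron. Commun. Probab.} 20 (2015), no.~81.

\bibitem{KS} C.~Knessl and W.~Szpankowski.
Quicksort algorithm again revisited.
\emph{Discrete Math. Theor. Comput. Sci.} 3 (1999), 43--64.

\bibitem{MH} C.~J.~H. McDiarmid and R.~B. Hayward.
Large deviations for Quicksort.
\emph{J. Algorithms} 21 (1996), 476--507.

\bibitem{Reg} M.~R\'egnier.
A limiting distribution for quicksort.
\emph{RAIRO Inform. Th\'eor. Appl.} 23 (1989), 335--343.

\bibitem{Ros} U.~R\"osler.
A limit theorem for ``Quicksort''.
\emph{RAIRO Inform. Th\'eor. Appl.} 25 (1991), 85--100.

\end{thebibliography}

\end{document}
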